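\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
 {\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\numberwithin{equation}{section}

\newcommand{\Lo}{\mathscr{L}}
\newcommand{\G}{\mathscr{G}^{*}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\Rec}{\mathscr{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title[The Exact Dimension of the Space of Harmonic Functions]
{On the Exact Dimension of the Space of Harmonic Functions and the Dyson Model}
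\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cioletti, Melo, Ruviaro and Silva bounded the dimension of the space of integrable harmonic functions of a transfer operator by the number of extreme conformal measures. We replace this bound by an identity and evaluate it for the Dyson model with exponent $1<\alpha<2$, at every temperature and in every external field. Below the critical temperature, in zero field, there are exactly two extreme conformal measures. The dimension is then two if $\alpha>3/2$ and zero if $\alpha\leqslant 3/2$. At the critical point it is zero for every $\alpha$. In a non-zero field it is one if $\alpha>3/2$ and zero otherwise. This solves a problem posed by those authors and proves conjectures of Makhmudov. We also determine exactly when a continuous harmonic function exists. The main estimate is an almost linear bound on the variance of the magnetization, valid in the whole phase transition region.
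\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the maximal eigenspace of a transfer operator acting on $L^1$ of a conformal measure. Its elements are called harmonic functions. The main theorem of Cioletti, Melo, Ruviaro and Silva \cite{CMRS} says that, for any continuous potential, the dimension of this space is at most the number of extreme conformal measures. A dimension larger than one therefore forces a phase transition.

The continuous examples with multiplicity in \cite{CMRS} are normalized potentials, for which a harmonic function is given in advance. In their concluding remarks the authors ask whether the bound is attained for potentials coming from uniformly absolutely summable interactions. They single out the Dyson model at low temperature and name two tasks: to show that it has exactly two extreme conformal measures, and to construct a harmonic function.

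We carry out the first task, and we show that the second can be carried out if and only if the decay exponent exceeds $3/2$. Neither result is perturbative. Both hold at all temperatures below the critical one.

\subsection{Notation and Statements of the Main Results}

Let $E$ be a compact metric space with a fully supported Borel probability measure $p$, and let $\sigma$ be the left shift on $X=E^{\mathbb N}$, where $\mathbb N=\{1,2,\ldots\}$. A potential $f\in C(X)$ defines the transfer operator
\begin{equation}\label{eq-L}
\Lo\varphi(x)=\int_E e^{f(ax)}\varphi(ax)\,dp(a),\qquad ax=(a,x_1,x_2,\ldots).
\end{equation}
Write $\rho$ for its spectral radius on $C(X)$. The conformal measures are the probability measures $m$ with $\Lo^*m=\rho m$. They form a non-empty compact convex set $\G$. For $m\in\G$, formula \eqref{eq-L} defines a bounded operator $\mathbb L$ on $L^1(m)$. We put
\[
\Ha(m)=\{u\in L^1(m):\mathbb Lu=\rho u\},\qquad
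\Rec=\{\nu\in\ex(\G):\Ha(\nu)\neq\{0\}\}.
\]
The theorem of \cite{CMRS} reads $\dim\Ha(m)\leqslant\#\ex(\G)$. Our first result says which extreme points contribute. Dimensions and cardinalities take values in $\{0,1,\ldots,\infty\}$.

\begin{reptheorem}{teo-formula}
Let $f$ be continuous and $m\in\G$. If $\ex(\G)$ is at most countable, or if $\Ha(m)$ is finite-dimensional, then
\[
\dim\Ha(m)=\#\{\nu\in\Rec:\nu\ll m\}.
\]
\end{reptheorem}

This identity needs only classical arguments from non-singular ergodic theory \cite{Aar}. The substance of the paper is the determination of $\ex(\G)$ and $\Rec$.

By a \emph{ferromagnetic potential} we mean one of the form
\begin{equation}\label{eq-f}
f(x)=hx_1+\sum_{n\geqslant1}J(n)x_1x_{n+1},
\end{equation}
where $E=\{-1,1\}$, $p$ is uniform, $h\in\mathbb R$, and $J$ is positive, non-increasing and summable. Let $\nu^{+}$ and $\nu^-$ be the thermodynamic limits on $\mathbb N$ with plus and minus boundary conditions.

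\begin{reptheorem}{teo-extreme}
For every ferromagnetic potential, $\ex(\G)=\{\nu^+,\nu^-\}$. If $h\neq0$, then $\nu^+=\nu^-$.
\end{reptheorem}

The Dyson potential is the case $J(n)=\beta n^{-\alpha}$, with $\beta>0$ and $1<\alpha<2$. Let $\beta_c\in(0,\infty)$ be the critical inverse temperature of the corresponding Ising model on $\mathbb Z$ \cite{Dys}. The following is our main result.

\begin{reptheorem}{teo-main}
For the Dyson potential and $m=\frac12(\nu^++\nu^-)$, the number of extreme conformal measures and the dimension of $\Ha(m)$ are as follows.
\begin{equation}\label{eq-table}
\begin{array}{l|c|c|c}
 &\#\ex(\G)&\dim\Ha(m),\ \alpha\leqslant 3/2&\dim\Ha(m),\ \alpha>3/2\\ \hline
h=0,\ \beta<\beta_c&1&1&1\\
h=0,\ \beta=\beta_c&1&0&0\\
h=0,\ \beta>\beta_c&2&0&2\\
h\neq0&1&0&1
\end{array}
\end{equation}
\end{reptheorem}

In particular, for uniformly absolutely summable interactions a phase transition is not equivalent to a multidimensional space of harmonic functions. The hardest entry of the table is the dimension two. It rests on the next estimate.

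\begin{reptheorem}{teo-variance}
For the Dyson potential with $h=0$ and $\beta>\beta_c$, there is $C<\infty$ such that, for all $n\geqslant2$,
\[
\Var_{\nu^+}(x_1+\cdots+x_n)\leqslant Cn(\log n)^{4(\alpha-1)/(2-\alpha)}.
\]
\end{reptheorem}

\subsection{Harmonic Functions for Long-Range Potentials}

The first row of \eqref{eq-table} is known. Johansson, \"Oberg and Pollicott \cite{JOP25} found a continuous harmonic function for $\alpha>3/2$ and $\beta<\beta_c$. Van Enter, Fern\'andez, Makhmudov and Verbitskiy \cite{EFMV} found an integrable one for all $\alpha>1$ and small $\beta$, and Makhmudov \cite{Mak2} reached all $\beta<\beta_c$. We follow \cite{EFMV} in using relative entropy to compare Gibbs measures on the line and on the half-line.

For $h\neq0$ and $\alpha>3/2$, Makhmudov \cite{Mak1} proved existence under Dobrushin's uniqueness condition. He conjectured that this condition can be dropped, and that for $\alpha\leqslant3/2$ the equilibrium state is singular with respect to the conformal measure. Corollary \ref{cor-field} proves both statements. The threshold $3/2$ had appeared earlier for product type potentials \cite{CDLS}, where both measures are product measures.

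Johansson, \"Oberg and Pollicott \cite{JOP19} showed that $\#\G>1$ for large $\beta$. Berger, Johansson and \"Oberg \cite{BJO} proved that the line and the half-line have the same critical point. The failure of the $g$-measure property proved in \cite{BEEL} excludes continuous harmonic functions in part of the low temperature region. We know of no earlier result deciding the existence of integrable ones for $h=0$ and $\beta\geqslant\beta_c$.

As for Theorem \ref{teo-variance}, truncated correlations of the Dyson model on $\mathbb Z$ can be estimated for large $\beta$ by cluster expansions \cite{BC}. For nearest-neighbor models they are controlled at all non-critical temperatures by random currents \cite{DGR}. Our argument is different. We remove a small mean-field part of the interaction by a Gaussian transform and prove convexity of the resulting energy, as Bauerschmidt and Bodineau \cite{BB} did at high temperature. The new point is that below the critical temperature the Gaussian field is positive with high probability, and there the GHS inequality supplies the convexity.

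\subsection{Organization of the Paper}

Section \ref{sec-general} treats general potentials. Section \ref{sec-ferro} classifies the conformal measures of ferromagnets and gives criteria for the existence and absence of harmonic functions. Section \ref{sec-dyson} proves the main theorem. Section \ref{sec-app} contains applications, and Section \ref{sec-remarks} lists what remains open. The appendix proves the random-cluster estimates.

\section{Harmonic Functions and Invariant Measures}\label{sec-general}

Let $f$ be continuous and $m\in\G$. The identity $m(\Lo u)=\rho\,m(u)$ extends from continuous to non-negative Borel functions, since both sides define finite measures. As $\Lo(u\cdot\varphi\circ\sigma)=\varphi\Lo u$, we get
\begin{equation}\label{eq-duality}
\int\varphi\,\Lo u\,dm=\rho\int(\varphi\circ\sigma)\,u\,dm
\end{equation}
for all Borel $\varphi,u\geqslant0$. This has three consequences.
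\begin{itemize}
\item[(a)] $m(\sigma^{-1}B)=0$ if and only if $m(B)=0$.
\item[(b)] $u\in\Ha(m)$ if and only if the signed measure $um$ is $\sigma$-invariant.
\item[(c)] A probability measure $\varphi m$ is conformal if and only if $\varphi\circ\sigma=\varphi$ $m$-a.e.
\end{itemize}
Call $B$ \emph{$m$-invariant} if $\sigma^{-1}B=B$ modulo $m$. Call $m$ \emph{ergodic} if all such sets have measure zero or one.

\begin{lemma}\label{lem-ergodic}
A conformal measure is extreme if and only if it is ergodic. If $\nu\in\ex(\G)$ and $\nu\ll m\in\G$, then $\nu=m(\cdot|B_\nu)$ for an $m$-invariant set $B_\nu$. Distinct extreme points are mutually singular.
\end{lemma}

\begin{proof}
By (c), conditioning on a non-trivial invariant set and on its complement decomposes $m$ in $\G$. Conversely, if $m$ is ergodic, then (c) shows that every conformal $\nu\ll m$ equals $m$, so $m$ is extreme.

If $\nu\ll m$ is extreme, then $\varphi=d\nu/dm$ is invariant, hence constant $\nu$-a.e. Take $B_\nu=\{\varphi>0\}$. Finally, let $\nu,\nu'$ be extreme and $m=\frac12(\nu+\nu')$. If the invariant set $B_\nu\cap B_{\nu'}$ is not $m$-null, it has full measure for both $\nu$ and $\nu'$, and so $\nu=\nu'$.
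\end{proof}

The positive and negative parts of an invariant signed measure are invariant. By (b), each $\nu\in\Rec$ therefore admits an invariant probability measure $\mu_\nu\ll\nu$. Every such measure is ergodic because $\nu$ is. This applies also to the average of two of them, so $\mu_\nu$ is unique.

\begin{theorem}\label{teo-formula}
Let $f$ be continuous and $m\in\G$. If $\ex(\G)$ is at most countable, or if $\Ha(m)$ is finite-dimensional, then
\[
\dim\Ha(m)=\#\{\nu\in\Rec:\nu\ll m\}.
\]
\end{theorem}

\begin{proof}
The functions $d\mu_\nu/dm$, for $\nu\in\Rec$ with $\nu\ll m$, are harmonic and have disjoint supports. It suffices to show that their span is dense in $\Ha(m)$.

Suppose that $\ex(\G)$ is at most countable. By Choquet's theorem $m$ is a countable convex combination of extreme points, so the sets $B_\nu$ partition $X$ modulo $m$. As in \cite{CMRS}, we split $u\in\Ha(m)$ along this partition. The measure $u\one_{B_\nu}m$ is invariant and absolutely continuous with respect to $\nu$. It is thus a multiple of $\mu_\nu$ if $\nu\in\Rec$, and zero otherwise.

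Suppose now that $\dim\Ha(m)<\infty$. The probability densities in $\Ha(m)$ form a compact convex set spanning $\Ha(m)$, and its extreme points $u$ give ergodic measures $\mu=um$. We show that such a $\mu$ is some $\mu_\nu$. Let $B=\{u>0\}$. Since $\mu(\sigma^{-1}B)=1$, we have $B\subset\sigma^{-1}B$ modulo $m$. Hence $B'=\bigcup_{n\geqslant0}\sigma^{-n}B$ is $m$-invariant, and $\nu=m(\cdot|B')$ is conformal with $\mu\ll\nu\ll m$.

Let $A$ be $\nu$-invariant. Passing to the complement if necessary, we have $\mu(A)=0$, that is, $\nu(A\cap B)=0$. By (a), $\nu(A\cap\sigma^{-n}B)=0$ for all $n$, so $\nu(A)=0$. Thus $\nu$ is extreme and $\mu=\mu_\nu$.
\end{proof}

\section{Harmonic Functions and Ferromagnetic Potentials}\label{sec-ferro}

From now on $f$ is given by \eqref{eq-f}. By the symmetry $x\mapsto-x$ we may assume $h\geqslant0$. We write
\[
r_i=\sum_{n\geqslant i}J(n),\qquad x_A=\prod_{i\in A}x_i,\qquad S_A=\sum_{i\in A}x_i .
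\]
Relative entropy is denoted by $\Ent(\cdot|\cdot)$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Correlation Inequalities and Gibbs Measures}

Consider finitely many spins with law proportional to $\exp(\sum_{i<j}J_{ij}x_ix_j+\sum_ig_ix_i)$, where $J_{ij}\geqslant0$, and write $\langle\cdot\rangle_g$ for the expectation. We use three classical facts \cite{Ell,Gin,GHS}.
\begin{itemize}
\item \emph{FKG.} The law is stochastically increasing in $g$.
\item \emph{Griffiths.} If $g\geqslant0$, then $\langle x_A\rangle_g\geqslant0$ and $\Cov(x_A,x_B)\geqslant0$, so $\langle x_A\rangle_g$ increases with the couplings and fields. If $|g'_i|\leqslant g_i$ for all $i$, then $\langle x_A\rangle_{g'}\leqslant\langle x_A\rangle_g$.
\item \emph{GHS.} On $\{g\geqslant0\}$, each $\Cov(x_i,x_j)$ is non-increasing in $g$.
\end{itemize}

For a finite interval $I\subset\mathbb Z$, let $\mu_I^{0}$ and $\mu_I^{\pm}$ be the Ising measures with couplings $J(|i-j|)$, field $h$, and free or $\pm$ boundary condition on $\mathbb Z\setminus I$. Their limits $\mu^0,\mu^\pm$ are translation invariant Gibbs measures, and $\mu^\pm$ are ergodic. We use the same symbols for their marginals on $X$. The magnetization is
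\[
\theta=\mu^+(x_0).
\]
If $h>0$, then $\theta\geqslant\tanh h$ and the Gibbs measure on $\mathbb Z$ is unique \cite{Ell}. For $h=0$ we use the following theorem of Raoufi \cite{Rao}, which covers interactions of infinite range.
\begin{itemize}
\item[(R)] Every translation invariant Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$. In particular, $\mu^0=\frac12(\mu^++\mu^-)$. Moreover, $\theta$ is a continuous function of the inverse temperature away from the critical point.
\end{itemize}

On the half-line, let $\nu_N^{\pm}$ be the Ising measure on $[1,N]$ with all spins in $(N,\infty)$ equal to $\pm1$ and no interaction with the sites $j\leqslant0$. By FKG, $\nu_N^\pm$ converges to a measure $\nu^\pm$.

\subsection{The Extreme Conformal Measures}

All conformal measures have the same eigenvalue. The next proof turns this single equation into equality of all even correlations, in the spirit of an argument of Lebowitz \cite{Leb} for translation invariant states.

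\begin{theorem}\label{teo-extreme}
For every ferromagnetic potential, $\ex(\G)=\{\nu^+,\nu^-\}$. If $h\neq0$, then $\nu^+=\nu^-$.
\end{theorem}

\begin{proof}
The measure $\nu_N^\pm$ is the normalization of $(\Lo^*)^N\delta_{\pm}$, where $\delta_\pm$ is the point mass at a constant sequence. Hence $\Lo^*\nu_N^\pm=\nu_N^\pm(\Lo\one)\,\nu_{N+1}^\pm$, and in the limit $\Lo^*\nu^\pm=\lambda_\pm\nu^\pm$. Now $\lambda_\pm^n=\nu^\pm(\Lo^n\one)$ and
\[
\sup\Lo^n\one\leqslant e^{2(r_1+\cdots+r_n)}\inf\Lo^n\one=e^{o(n)}\inf\Lo^n\one .
\]
So $\lambda_\pm=\rho$ and $\nu^\pm\in\G$.

Let $m\in\G$. Iterating \eqref{eq-duality} shows that the conditional expectation of $u$ given $x_{N+1},x_{N+2},\ldots$ is $(\Lo^Nu/\Lo^N\one)\circ\sigma^N$. Thus $m$ is a Gibbs measure of the Ising model on $\mathbb N$, and Griffiths' inequality gives
\begin{equation}\label{eq-maximal}
m(x_A)\leqslant\nu^+(x_A)\qquad\text{for all finite }A\subset\mathbb N .
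\end{equation}
In particular, $\nu^+$ is extreme. Next, we have the absolutely convergent expansion
\[
\Lo\one(x)=\cosh\Big(h+\sum_nJ(n)x_n\Big)
=\Big(\prod_n\cosh J(n)\Big)\sum_{A}c_A\,x_A\prod_{n\in A}\tanh J(n),
\]
where $c_A=\cosh h$ for $|A|$ even and $c_A=\sinh h$ for $|A|$ odd. Since $m(\Lo\one)=\rho=\nu^+(\Lo\one)$, equality holds in \eqref{eq-maximal} whenever $c_A>0$.

If $h>0$, this gives $m=\nu^+$. If $h=0$, let $\check m$ be the image of $m$ under $x\mapsto-x$. Then $m+\check m=\nu^++\nu^-$, since the even correlations agree and the odd ones vanish. So $m\ll\nu^++\nu^-$. The measure $\nu^-$ is extreme by symmetry, and by Lemma \ref{lem-ergodic} there is no third extreme point.
\end{proof}

\begin{lemma}\label{lem-reduction}
An extreme conformal measure $\nu$ lies in $\Rec$ if and only if $\mu^+\ll\nu$ or $\mu^-\ll\nu$.
\end{lemma}

\begin{proof}
Sufficiency is (b). Conversely, let $\nu\in\Rec$. We recall why $\mu_\nu$ is an equilibrium state; see also \cite[Proposition 3.1]{EFMV}. For $\mu_\nu$-a.e.\ $x$, the ratio $\mu_\nu[x_1\ldots x_n]/\nu[x_1\ldots x_n]$ of cylinder probabilities has a finite positive limit. Also,
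\[
\nu[x_1\ldots x_n]=(2\rho)^{-n}\exp\Big(\sum_{k=0}^{n-1}f(\sigma^kx)+o(n)\Big).
\]
By the Shannon--McMillan--Breiman theorem, the entropy of $\mu_\nu$ plus $\mu_\nu(f)$ equals the pressure $\log(2\rho)$. By the variational principle \cite[Theorem 15.39]{Geo}, the extension of $\mu_\nu$ to $\mathbb Z$ is a Gibbs measure. It is ergodic, so it is $\mu^+$ or $\mu^-$.
\end{proof}

To compare $\mu^+$ with $\nu^+$, we look at the field that the left half-line exerts on a site $i\geqslant1$:
\[
g_i=\sum_{k\geqslant0}J(i+k)x_{-k}
=\sum_{k\geqslant0}\big(J(i+k)-J(i+k+1)\big)S_{[-k,0]} .
\]
Suppose that $\theta>0$. By the ergodic theorem, $\mu^+$-a.s.\ there is a finite $K\geqslant0$ with $S_{[-k,0]}\geqslant\theta(k+1)/2-K$ for all $k$. Since $J$ is non-increasing,
\begin{equation}\label{eq-field}
\tfrac{\theta}{2}\,r_i-KJ(i)\leqslant g_i\leqslant r_i\qquad\text{for all }i\geqslant1 .
\end{equation}

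\subsection{Absence of Harmonic Functions}

The next proof uses no decay of correlations. The variance bound in it is of the kind used by Chatterjee \cite{Cha} for pseudo-likelihood estimators.

\begin{proposition}\label{prop-singular}
If $\theta>0$ and $\sum_ir_i^2=\infty$, then $\mu^+$ and $\mu^-$ are singular with respect to every $m\in\G$. In particular, $\Rec=\emptyset$.
\end{proposition}

\begin{proof}
For $i\geqslant1$ put $H_i=h+\sum_{j\geqslant1,\,j\neq i}J(|i-j|)x_j$ and
\[
D_i=x_i-\tanh H_i,\qquad \widetilde D_i=x_i-\tanh(H_i+g_i).
\]
Under $m$, the variable $D_i$ has conditional mean zero given all spins other than $x_i$. For $j\neq i$, deleting the term containing $x_i$ from $H_j$ changes $D_j$ by at most $J(|i-j|)$, and produces a function orthogonal to $D_i$. Hence $|m(D_iD_j)|\leqslant2J(|i-j|)$. Also $m(D_i^2)\leqslant1$. Put
\[
A_n=\sum_{i\leqslant n}r_i^2,\qquad
T_n=\frac1{A_n}\sum_{i\leqslant n}r_iD_i,\qquad
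\widetilde T_n=\frac1{A_n}\sum_{i\leqslant n}r_i\widetilde D_i .
\]
Then $m(T_n^2)\leqslant(1+4r_1)/A_n\to0$. The same argument on $\mathbb Z$ gives $\mu^+(\widetilde T_n^2)\to0$. Along a subsequence, $T_n\to0$ $m$-a.s.\ and $\widetilde T_n\to0$ $\mu^+$-a.s.

By the mean value theorem, $D_i-\widetilde D_i=c_ig_i$ with $c_0\leqslant c_i\leqslant1$, where $c_0=\cosh^{-2}(h+2r_1)$. By \eqref{eq-field}, this is at least $c_0\theta r_i/2-KJ(i)$. So along the subsequence $\liminf T_n\geqslant c_0\theta/2$ $\mu^+$-a.s. Since $T_n$ is a function on $X$, we get $\mu^+\perp m$. The claim for $\mu^-$ follows by symmetry if $h=0$, and $\mu^-=\mu^+$ otherwise.
\end{proof}

\subsection{Existence of Harmonic Functions}

\begin{proposition}\label{prop-existence}
Suppose that $\theta>0$ and
\[
V=\sum_{i,j\geqslant1}r_ir_j\Cov_{\nu^+}(x_i,x_j)<\infty .
\]
Then $\mu^+\ll\nu^+$.
\end{proposition}

\begin{proof}
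For a sequence $b=(b_i)$, let $\nu_N^{b}$ be the measure $\nu_N^+$ with the additional field $b$. By FKG it decreases stochastically to a limit $\nu^b$.

We first recall why, under $\mu^+$, the law of $(x_i)_{i\geqslant1}$ given $y=(x_j)_{j\leqslant0}$ is $\nu^{g}$ with $g=g(y)$; compare \cite{FP}. Let $F$ be an increasing local function on $X$. The DLR equations and FKG give $\mu^+(F|y)\leqslant\nu_N^{g}(F)$, hence $\mu^+(F|y)\leqslant\nu^g(F)$. On the other hand, $\nu_N^{g(y)}(F)$ increases with $y$, so
\[
\mu^+_{[-N,N]}(F)=\mu^+_{[-N,N]}\big(\nu_N^{g}(F)\big)
\geqslant\mu^+\big(\nu_N^{g}(F)\big)\geqslant\mu^+\big(\nu^{g}(F)\big).
\]
The left side tends to $\mu^+(F)$. Thus $\mu^+(F|y)=\nu^g(F)$ almost surely.

It remains to prove that $\nu^g\ll\nu^+$ when $g$ satisfies \eqref{eq-field}. Let $b_i=\max(g_i,0)$. Then $\sum_i|b_i-g_i|\leqslant Kr_1$, so $\nu^g\leqslant e^{2Kr_1}\nu^{b}$. Put $\psi(t)=\log\nu_N^+(\exp(t\sum_{i\leqslant N}b_ix_i))$. A plus boundary condition is an infinite positive field, so GHS gives, for $t\geqslant0$,
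\[
\psi''(t)\leqslant\sum_{i,j\leqslant N}b_ib_j\Cov_{\nu_N^+}(x_i,x_j)\leqslant V .
\]
Therefore
\[
\Ent(\nu_N^b|\nu_N^+)=\psi'(1)-\psi(1)=\int_0^1t\psi''(t)\,dt\leqslant V/2 .
\]
Relative entropy is jointly lower semicontinuous, so $\Ent(\nu^b|\nu^+)<\infty$ and $\nu^b\ll\nu^+$.
\end{proof}

\section{The Dimension for the Dyson Model}\label{sec-dyson}

In this section $J(n)=\beta n^{-\alpha}$ with $1<\alpha<2$. Thus $r_i$ is of order $i^{1-\alpha}$, and $\sum r_i^2<\infty$ exactly when $\alpha>3/2$. Until Subsection \ref{sec-proof} we take $h=0$. We write $\theta=\theta(\beta)$, so that $\beta_c=\inf\{\beta:\theta(\beta)>0\}$, and we put $\delta=(2-\alpha)/4$.

\subsection{Below the Critical Temperature}

Fix $\beta>\beta_c$. A partition of $\mathbb N$ into consecutive intervals $B_1,B_2,\ldots$ is \emph{admissible} if the lengths $\ell_k=|B_k|$ are powers of two and $\ell_k\leqslant\ell_{k+1}\leqslant2\ell_k$. We abbreviate $S_k=S_{B_k}$. Two estimates on block sums are needed.

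\begin{lemma}\label{lem-upper}
Let $\mu^+_{I,t}$ be $\mu_I^+$ with field $t$. For each $\eta>0$ there is $t_0>0$ such that, for all long enough intervals $I$,
\[
\mu^+_{I,t_0}(S_I)\leqslant(\theta+\eta)|I|,\qquad
\mu_I^+\big(S_I\geqslant(\theta+2\eta)|I|\big)\leqslant e^{-t_0\eta|I|}.
\]
\end{lemma}

\begin{proof}
Choose $R$, and then $t_0$, so that $\mu^+_{[-R,R],t_0}(x_0)\leqslant\theta+\eta/2$. By FKG this bounds $\mu^+_{I,t_0}(x_i)$ at all but $2R$ sites of $I$, which gives the first claim. By convexity, $\log\mu_I^+(e^{t_0S_I})\leqslant t_0\,\mu^+_{I,t_0}(S_I)$. Markov's inequality gives the second claim.
\end{proof}

\begin{lemma}\label{lem-blocks}
For every admissible partition with $\ell_1$ large enough, and every $N$ of the form $\ell_1+\cdots+\ell_K$,
\[
\nu_N^+\big(S_k<\theta\ell_k/2\text{ for some }k\leqslant K\big)\leqslant3\sum_{k\leqslant K}e^{-\ell_k^\delta}.
\]
\end{lemma}

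Lemma \ref{lem-blocks} is proved in the appendix. We also use the Brascamp--Lieb inequality \cite[Theorem 5.1]{BL} in the following form. Suppose a probability density on a convex set is proportional to $e^{-U}$, and $\operatorname{Hess}U\geqslant A$ there for a constant positive definite matrix $A$. Then its covariance matrix is at most $A^{-1}$.

\begin{theorem}\label{teo-variance}
For the Dyson potential with $h=0$ and $\beta>\beta_c$, there is $C<\infty$ such that, for all $n\geqslant2$,
\[
\Var_{\nu^+}(x_1+\cdots+x_n)\leqslant Cn(\log n)^{4(\alpha-1)/(2-\alpha)}.
\]
\end{theorem}

\begin{proof}
Let $\eta=\theta/64$. By (R) there is $\beta'\in(\beta_c,\beta)$ with $\theta(\beta')\geqslant\theta-\eta$. We may assume that $n$ is large. Let $\ell_k$ be the least power of two with $\ell_k^\delta\geqslant3\log(n+k)$. This defines an admissible partition with $\ell_1$ large and
\begin{equation}\label{eq-sum}
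\sum_{k\geqslant1}e^{-\ell_k^\delta}\leqslant n^{-2}.
\end{equation}
Fix $N=\ell_1+\cdots+\ell_K\geqslant n$. No constant below depends on $n$ or $K$.

\smallskip
\emph{Step 1: a Gaussian field.} Put $\kappa_k=(\beta-\beta')\ell_k^{-\alpha}$. Let $\nu'$ be obtained from $\nu_N^+$ by lowering the coupling of every pair inside $B_k$ by $\kappa_k$, for each $k\leqslant K$. The new couplings lie between $\beta'|i-j|^{-\alpha}$ and $\beta|i-j|^{-\alpha}$, and
\[
\nu_N^+(x)\propto\nu'(x)\exp\Big(\frac12\sum_k\kappa_kS_k^2\Big).
\]
Sample $x$ from $\nu_N^+$ and set $\phi_k=\kappa_kS_k+\sqrt{\kappa_k}\,Z_k$, where the $Z_k$ are standard Gaussian variables, independent of each other and of $x$. The joint density of $(x,\phi)$ is proportional to $\nu'(x)\exp\sum_k(\phi_kS_k-\phi_k^2/(2\kappa_k))$. So $\phi\in\mathbb R^K$ has density proportional to $e^{-U}$, where
\[
U(\phi)=\sum_k\frac{\phi_k^2}{2\kappa_k}-\log\nu'\big(e^{\sum_k\phi_kS_k}\big).
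\]
Let $\langle\cdot\rangle_\phi$ denote $\nu'$ with the additional field $\phi_k$ on $B_k$, and let $\Gamma_{kl}(\phi)$ be the covariance of $S_k$ and $S_l$ in this measure. With $D=\operatorname{diag}(\kappa_k)$, we have $\operatorname{Hess}U=D^{-1}-\Gamma$.

\smallskip
\emph{Step 2: convexity.} Put $a_k=\theta\kappa_k\ell_k/4$ and $Q=\{\phi:\phi_k>a_k\text{ for all }k\}$. Since $1<\alpha<2$ and $\ell_1$ is large, $a_k$ is small and $a_k\ell_k$ is large, uniformly in $k$. We claim that
\begin{equation}\label{eq-flat}
(\theta-3\eta)\ell_k\leqslant\langle S_k\rangle_{a/2}\leqslant\langle S_k\rangle_{a}\leqslant(\theta+\eta)\ell_k .
\end{equation}
The upper bound follows from Griffiths' inequality and Lemma \ref{lem-upper}, because $a_k\leqslant t_0$.

For the lower bound, let $P$ be the free measure on $B_k$ at inverse temperature $\beta'$, and let $t=a_k/2$. By Griffiths' inequality and convexity,
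\[
\langle S_k\rangle_{a/2}\geqslant\frac{P(S_ke^{tS_k})}{P(e^{tS_k})}\geqslant\frac1t\log P(e^{tS_k}).
\]
In the random-cluster representation, $P(e^{tS_k})$ is the expectation of the product of $\cosh(t|\mathcal C|)$ over all clusters $\mathcal C$. By Proposition \ref{prop-giant}, with probability at least $1/2$ some cluster has at least $(\theta-2\eta)\ell_k$ sites. So the right side is at least $(\theta-2\eta)\ell_k-t^{-1}\log4$. As $t\ell_k$ is large, this proves \eqref{eq-flat}.

For $\phi\in Q$ and $\frac12\leqslant s\leqslant1$, GHS gives $0\leqslant\Gamma_{kl}(\phi)\leqslant\Gamma_{kl}(sa)$. Hence
\[
\sum_l\Gamma_{kl}(\phi)a_l
\leqslant2\int_{1/2}^1\frac{d}{ds}\langle S_k\rangle_{sa}\,ds
\leqslant8\eta\ell_k=\frac{a_k}{2\kappa_k}.
\]
For $v\in\mathbb R^K$ we have $2v_kv_l\leqslant v_k^2a_l/a_k+v_l^2a_k/a_l$, and therefore
\[
\sum_{k,l}\Gamma_{kl}(\phi)v_kv_l\leqslant\sum_k\frac{v_k^2}{2\kappa_k}.
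\]
Thus $\operatorname{Hess}U\geqslant\frac12D^{-1}$ on the convex set $Q$. By the Brascamp--Lieb inequality, the covariance matrix of $\phi$ conditioned on $Q$ is at most $2D$.

\smallskip
\emph{Step 3: back to the spins.} If $S_k\geqslant\theta\ell_k/2$ and $\phi_k\leqslant a_k$, then $Z_k\leqslant-\theta\sqrt{\kappa_k}\,\ell_k/4$. This has probability at most $\exp(-c\ell_k^{2-\alpha})\leqslant e^{-\ell_k^\delta}$. Lemma \ref{lem-blocks} and \eqref{eq-sum} now give $\mathbb P(\phi\notin Q)\leqslant4n^{-2}$.

Let $q$ be the least index with $\ell_1+\cdots+\ell_q\geqslant n$. Then $q\leqslant n$, so $\ell_q\leqslant C(\log n)^{1/\delta}$ and $\ell_1+\cdots+\ell_q\leqslant2n$. Put
\[
S=\sum_{k\leqslant q}S_k,\qquad Y=\sum_{k\leqslant q}\frac{\phi_k}{\kappa_k},\qquad
\Sigma=\sum_{k\leqslant q}\frac1{\kappa_k}\leqslant Cn(\log n)^{(\alpha-1)/\delta}.
\]
We have $\mathbb E(Y-S)^2=\Sigma$, and Step 2 gives $\Var(Y|Q)\leqslant2\Sigma$. With $y=\mathbb E(Y|Q)$, it follows that $\mathbb E[(S-y)^2\one_Q]\leqslant6\Sigma$. Since $|S|\leqslant2n$, this remains true when $y$ is replaced by the nearest point of $[-2n,2n]$. Consequently
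\[
\Var_{\nu_N^+}(S)\leqslant6\Sigma+16n^2\,\mathbb P(\phi\notin Q)\leqslant6\Sigma+64 .
\]
The covariances of the spins are non-negative, so the variance of $S_{[1,n]}$ obeys the same bound. Let $K\to\infty$.
\end{proof}

\subsection{At the Critical Temperature}

We use three known facts about the Dyson model on $\mathbb Z$.
\begin{itemize}
\item[(F1)] For $\beta<\beta_c$, $\sum_n\mu^0(x_0x_n)<\infty$ \cite{ABF,DT}.
\item[(F2)] If $\sum_{j\in I}\sum_{k\notin I}\mu_I^0(x_ix_j)J(|j-k|)<1$ for some finite interval $I$ and some $i\in I$, then $\beta\leqslant\beta_c$ \cite{DT}. The condition is open in $\beta$, so in fact $\beta<\beta_c$.
\item[(F3)] The couplings $n^{-\alpha}$ are reflection positive, and the infrared bound holds \cite{FILS,ADS}: for $\beta<\beta_c$ and $0<|s|\leqslant\pi$, with an absolute constant $C$,
\[
\sum_{n\in\mathbb Z}\mu^0(x_0x_n)e^{ins}\leqslant C\Big(\sum_{n\geqslant1}J(n)(1-\cos ns)\Big)^{-1}.
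\]
\end{itemize}
The next lemma collects standard consequences. The vanishing of $\theta(\beta_c)$ is proved in \cite{ADS}.

\begin{lemma}\label{lem-critical}
At $\beta=\beta_c$ we have $\theta=0$, and there are $c_1,C_1>0$ such that, for every finite interval $I$,
\[
c_1|I|^\alpha\leqslant\mu_I^0(S_I^2)\leqslant\mu^0(S_I^2)\leqslant C_1|I|^\alpha .
\]
\end{lemma}

\begin{proof}
Let $I=[1,n]$. For $\beta_c/2\leqslant\beta<\beta_c$, the right side in (F3) is at most $C|s|^{1-\alpha}$. Hence
\[
\mu^0(S_I^2)\leqslant C\int_{-\pi}^{\pi}\min(n^2,s^{-2})|s|^{1-\alpha}\,ds\leqslant C_1n^\alpha .
\]
Free correlations in finite volume are continuous in $\beta$ and increase with the volume, so this bound persists at $\beta_c$. By (R), $\theta^2n^2\leqslant\mu^0(S_I^2)$, so $\theta=0$.

Put $W=\sum_{j\leqslant n}r_jx_j$. Splitting $I$ into dyadic pieces and using Griffiths' inequality,
\[
\mu_I^0(W^2)^{1/2}\leqslant C\sum_{2^k\leqslant n}2^{k(1-\alpha)}2^{k\alpha/2}\leqslant Cn^{1-\alpha/2}.
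\]
At $\beta_c$ the sum in (F2) is at least one for every $i\in I$. Summing over $i$ and using the reflection symmetry of $I$,
\[
n\leqslant\sum_{j\in I}\mu_I^0(S_Ix_j)(r_j+r_{n+1-j})=2\mu_I^0(S_IW)
\leqslant Cn^{1-\alpha/2}\mu_I^0(S_I^2)^{1/2}.\qedhere
\]
\end{proof}

When $\beta\leqslant\beta_c$, Griffiths' inequality gives $0\leqslant\nu^+(x_i)\leqslant\theta=0$. By FKG, the line and the half-line then have unique Gibbs measures, which we call $\mu$ and $\nu$. They are tail trivial, and they are the limits of the free measures.

The next proof shows that, at the critical point, the left half-line raises the variance of a distant block by a fixed proportion at every scale.

\begin{proposition}\label{prop-critical}
If $h=0$ and $\beta=\beta_c$, then $\Rec=\emptyset$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-reduction}, it suffices to rule out $\mu=u\nu$ with $u\in L^1(\nu)$. Suppose this holds, and put $\xi=n^{-\alpha/2}S_{(n,2n]}$ and $v=\nu(\xi^2)$. By Lemma \ref{lem-critical}, $c_1\leqslant v\leqslant\mu(\xi^2)\leqslant C_1$. By GHS and symmetry,
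\begin{equation}\label{eq-subgauss}
\nu(e^{s\xi})\leqslant e^{C_1s^2/2},\qquad\mu(e^{s\xi})\leqslant e^{C_1s^2/2}\qquad(s\in\mathbb R).
\end{equation}
By backward martingale convergence, $\nu(u\,|\,x_{n+1},x_{n+2},\ldots)\to1$ in $L^1(\nu)$. So the total variation distance between the laws of $\xi$ under $\mu$ and $\nu$ tends to zero. Together with \eqref{eq-subgauss}, this yields
\begin{equation}\label{eq-same}
\mu(\xi^2)-\nu(\xi^2)\to0\qquad(n\to\infty).
\end{equation}

We next bound $\Var_\nu(\xi^2)$ from below. Let $n$ be a multiple of an integer $k\geqslant2$. Cut $(n,2n]$ into $k$ equal intervals, and write $\xi=\xi_1+\cdots+\xi_k$ accordingly. Then $\nu(\xi_a^2)\geqslant c_1k^{-\alpha}$ for every $a$. Since $v\leqslant C_1$, there are $a\neq b$ with $0\leqslant\nu(\xi_a\xi_b)\leqslant C_1/(k(k-1))$. Two applications of Griffiths' inequality give
\[
\Var_\nu(\xi^2)\geqslant\Var_\nu(\xi_a\xi_b)
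\geqslant\nu(\xi_a^2)\nu(\xi_b^2)-\nu(\xi_a\xi_b)^2
\geqslant\frac{c_1^2}{k^{2\alpha}}-\frac{C_1^2}{k^2(k-1)^2}.
\]
As $\alpha<2$, we can fix $k$ so that the right side is a constant $c_2>0$.

Let $\xi'$ be the image of $\xi$ under the reflection $i\mapsto1-i$, and fix $t>0$ with $t\leqslant\beta_c4^{-\alpha}$ and $tC_1\leqslant1/2$. Every coupling between $(n,2n]$ and its mirror image is at least $tn^{-\alpha}$. Lower these couplings to $tn^{-\alpha}$, and delete all other couplings between the two half-lines. Griffiths' inequality, applied in finite volume and passed to the limit, gives
\[
\mu(\xi^2)\geqslant\frac{\mathbb E(\xi^2e^{t\xi\xi'})}{\mathbb E(e^{t\xi\xi'})}
=v+\frac{\Cov(\xi^2,\cosh(t\xi\xi'))}{\mathbb E(e^{t\xi\xi'})},
\]
where, on the right, $\xi$ and $\xi'$ are independent and have the law of $\xi$ under $\nu$.

Expand the hyperbolic cosine in its power series. Each $\Cov(\xi^2,\xi^{2j})$ is non-negative, so the numerator is at least $\frac12t^2v\Var_\nu(\xi^2)\geqslant\frac12t^2c_1c_2$. For the denominator, let $Z$ be an independent standard Gaussian variable and use \eqref{eq-subgauss} twice:
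\[
\mathbb E\,e^{t\xi\xi'}\leqslant\mathbb E\,e^{C_1t^2\xi^2/2}
=\mathbb E\,e^{\sqrt{C_1}\,t\xi Z}\leqslant\mathbb E\,e^{C_1^2t^2Z^2/2}\leqslant2 .
\]
Thus $\mu(\xi^2)-\nu(\xi^2)\geqslant t^2c_1c_2/4$ for all multiples $n$ of $k$. This contradicts \eqref{eq-same}.
\end{proof}

\subsection{The Dimension at Every Temperature}\label{sec-proof}

\begin{theorem}\label{teo-main}
For the Dyson potential with $1<\alpha<2$, $\beta>0$ and $h\in\mathbb R$, and for $m=\frac12(\nu^++\nu^-)$, the values of $\#\ex(\G)$ and $\dim\Ha(m)$ are those in \eqref{eq-table}.
\end{theorem}

\begin{proof}
By Theorems \ref{teo-formula} and \ref{teo-extreme}, $\dim\Ha(m)=\#\Rec$.

\emph{The case $h=0$, $\beta<\beta_c$.} We have seen that $\G=\{\nu\}$. Existence is the theorem of \cite{Mak2}; we include a short proof. The measure $\mu^0_{[1-N,N]}$ is obtained from $\mu^0_{[1-N,0]}\otimes\mu^0_{[1,N]}$ by the tilt $e^{W}$, where $W$ is the sum of $J(j-i)x_ix_j$ over $1-N\leqslant i\leqslant0<j\leqslant N$. Under the product measure $W$ has mean zero. By Jensen's inequality the relative entropy is therefore at most
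\[
\mu^0_{[1-N,N]}(W)\leqslant\sum_{n\geqslant1}nJ(n)\mu(x_0x_n),
\]
which is finite by (F1). Taking marginals and letting $N\to\infty$ gives $\Ent(\mu|\nu)<\infty$. So $\Rec=\{\nu\}$.

\emph{The case $h=0$, $\beta=\beta_c$.} Again $\G=\{\nu\}$, and Proposition \ref{prop-critical} applies.

\emph{The case $h=0$, $\beta>\beta_c$.} Apply Lemma \ref{lem-blocks} to the partition in \eqref{eq-sum}, with $n$ large. It gives $\nu^+(S_1>0)>1/2$, so $\nu^+\neq\nu^-$, in agreement with \cite{BJO}. If $\alpha\leqslant3/2$, then $\Rec=\emptyset$ by Proposition \ref{prop-singular}. If $\alpha>3/2$, we split $\mathbb N$ into dyadic intervals. The triangle inequality, positivity of the covariances and Theorem \ref{teo-variance} give
\[
V^{1/2}\leqslant\sum_{k\geqslant0}r_{2^k}\Var_{\nu^+}\big(S_{[1,2^{k+1}]}\big)^{1/2}
\leqslant C\sum_{k\geqslant0}(k+1)^{C}\,2^{k(3/2-\alpha)}<\infty .
\]
By Proposition \ref{prop-existence}, $\mu^+\ll\nu^+$, and by symmetry $\mu^-\ll\nu^-$. So $\Rec=\{\nu^+,\nu^-\}$.

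\emph{The case $h\neq0$.} This is contained in Corollary \ref{cor-field} below, whose proof uses only Sections \ref{sec-general} and \ref{sec-ferro}.
\end{proof}

In every case $\Rec$ is either empty or all of $\ex(\G)$. Theorem \ref{teo-formula} thus gives $\dim\Ha(m)$ for every other conformal measure $m$ as well.

\section{Applications}\label{sec-app}

\subsection{Ferromagnets in an External Field}

In a non-zero field the two criteria of Section \ref{sec-ferro} are complementary, whatever the form of $J$.

\begin{corollary}\label{cor-field}
Let $f$ be a ferromagnetic potential with $h\neq0$. It has a unique conformal measure $\nu$ and a unique equilibrium state $\mu$. If $\sum_ir_i^2<\infty$, then $\mu\ll\nu$ and $\dim\Ha(\nu)=1$. Otherwise $\mu\perp\nu$ and $\Ha(\nu)=\{0\}$.
\end{corollary}

\begin{proof}
Take $h>0$, so that $\theta>0$. Uniqueness of $\mu$ is classical, and uniqueness of $\nu$ is Theorem \ref{teo-extreme}. The divergent case is Proposition \ref{prop-singular}.

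By Griffiths and GHS, $\nu_N^+(x_i)$ is a concave function of $h\geqslant0$ with values in $[0,1]$. Its derivative $\sum_j\Cov_{\nu_N^+}(x_i,x_j)$ is therefore at most $1/h$. By Fatou's lemma the same bound holds for $\nu^+$. Hence $V\leqslant h^{-1}\sum_ir_i^2$, and Proposition \ref{prop-existence} settles the convergent case.
\end{proof}

\subsection{Continuous Harmonic Functions}

Johansson, \"Oberg and Pollicott \cite{JOP25} expected their condition $\alpha>3/2$ to be sharp, and a similar conjecture appears in \cite{EFMV}. Makhmudov \cite{Mak1} conjectured that continuity fails in every non-zero field. Both are true.

\begin{corollary}
For the Dyson potential with $1<\alpha<2$, the equation $\Lo u=\rho u$ has a non-zero solution in $C(X)$ if and only if $h=0$, $\beta<\beta_c$ and $\alpha>3/2$.
\end{corollary}

\begin{proof}
Sufficiency is proved in \cite{JOP25}. Conversely, let $u$ be a non-zero continuous solution. Then $\Lo|u|\geqslant\rho|u|$, and the two sides have the same integral against the fully supported measure $\nu^+$. So $|u|$ is a solution. Its zero set is closed and contains all preimages of its points, so it is empty. It follows that $\Lo^n\one(y)/\Lo^n\one(y')$ is bounded uniformly in $n$, $y$ and $y'$.

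After reflecting $[1,n]$, we see that $\Lo^n\one(y)$ equals, up to a factor independent of $y$,
\[
\mu^0_{[1,n]}\Big(\exp\sum_{i\leqslant n}b_ix_i\Big),\qquad b_i=\sum_{k\geqslant0}J(i+k)y_{k+1}.
\]
For $y\equiv1$ we have $b_i=r_i$. For alternating $y$ we have $|b_i|\leqslant J(i)$, which is summable. So $\mu^0_{[1,n]}(e^{W_n})$ is bounded, where $W_n=\sum_{i\leqslant n}r_ix_i$.

If $h>0$, this contradicts Jensen's inequality, because the mean of $W_n$ is at least $\tanh h\sum_{i\leqslant n}r_i\to\infty$. Hence $h=0$, and by symmetry $\mu^0_{[1,n]}(W_n^2)$ is bounded. By Griffiths' inequality this second moment is at least $\sum_{i\leqslant n}r_i^2$, so $\alpha>3/2$. It is also at least $r_n^2\,\mu^0_{[1,n]}(S_{[1,n]}^2)$, which for $\beta\geqslant\beta_c$ is at least $cn^{2-\alpha}$ by Lemma \ref{lem-critical}. So $\beta<\beta_c$.
\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

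It is asked in \cite{CMRS} which physical phenomenon corresponds to the absence of harmonic functions. In the Dyson model there are two. When $\theta>0$ and $\alpha\leqslant3/2$, the missing half-line acts as a field that is not square summable, and this field can be detected from a single configuration. At the critical point its mean is zero, but it changes the fluctuations at every scale.

The exponent $\alpha=2$ lies outside the range considered in that problem. Our proofs of the first and last rows of \eqref{eq-table} apply to it unchanged. We do not settle the case $\alpha=2$, $h=0$, $\beta\geqslant\beta_c$, since Theorem \ref{teo-variance} and Proposition \ref{prop-critical} both use $\alpha<2$. We expect that the logarithm in Theorem \ref{teo-variance} can be removed, but we have not proved this.

\appendix
\section{Technical Results}

\subsection{The Random-Cluster Representation}

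On a finite graph with couplings $J_e\geqslant0$, the random-cluster measure $\mathrm{FK}_J$ gives an edge set $\omega$ a weight proportional to $2^{k(\omega)}\prod_{e\in\omega}(e^{2J_e}-1)$, where $k(\omega)$ is the number of clusters. Assigning independent uniform signs to the clusters produces the Ising measure in zero field. A plus boundary condition is represented by one extra vertex, whose cluster receives the sign $+1$. See \cite{Gri}. We use the following form of the standard comparison inequalities.
\begin{itemize}
\item[(D)] If $J_e\geqslant J_e'+J_e''$ with $J',J''\geqslant0$, then $\mathrm{FK}_J$ stochastically dominates $\omega'\cup\omega''$. Here $\omega'$ has law $\mathrm{FK}_{J'}$, and $\omega''$ is an independent Bernoulli configuration with edge probabilities $1-e^{-J''_e}$.
\end{itemize}
To see this, split each edge into two parallel edges with couplings $J'_e$ and $J_e-J'_e$. Given the edges of the second kind, those of the first kind dominate $\mathrm{FK}_{J'}$. Given all other edges, an edge of the second kind is open with probability at least $\tanh J''_e\geqslant1-e^{-J''_e}$.

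\subsection{The Largest Cluster in an Interval}

Below, $J(n)=\beta n^{-\alpha}$ with $1<\alpha<2$, $h=0$ and $\delta=(2-\alpha)/4$. Estimates of the following type go back to Berger \cite{Ber} and Biskup \cite{Bis} for Bernoulli percolation. A random-cluster version with clusters of sublinear size is in \cite{BJO}. We need the sharp density. The dyadic recursion in the proof is close to one used by Hutchcroft \cite{Hut}.

\begin{proposition}\label{prop-giant}
Let $\beta>\beta_c$ and $\eta>0$. If $L$ is a large enough power of two, then the free random-cluster measure on $[1,L]$ has a cluster of at least $(\theta(\beta)-\eta)L$ sites with probability at least $1-e^{-L^\delta}$.
\end{proposition}

\begin{proof}
Let $M_L$ be the size of the largest cluster. We first show that
\begin{equation}\label{eq-mean}
\liminf_{L\to\infty}\mathbb EM_L/L\geqslant\theta(\beta).
\end{equation}
Fix $\beta'\in(\beta_c,\beta)$ and $b=\beta-\beta'$. Apply (D) on $[1,L]$ with couplings $\beta'|i-j|^{-\alpha}$ and $b|i-j|^{-\alpha}$. For a dyadic subinterval $I$, let $M(I)$ be the maximum of $|\mathcal C\cap I|$ over the clusters $\mathcal C$ of the graph formed by all of $\omega'$ and by the edges of $\omega''$ inside $I$.

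Let $I_1,I_2$ be the halves of $I$. Condition on $\omega'$ and on the edges of $\omega''$ inside each half, and choose sets realizing $M(I_1)$ and $M(I_2)$. Let $s$ be the smaller of their sizes. No edge of $\omega''$ joins them with probability at most $\exp(-bs^2|I|^{-\alpha})$, and in that event we lose at most $s$ sites. Since $s\exp(-bs^2|I|^{-\alpha})\leqslant b^{-1/2}|I|^{\alpha/2}$,
\[
\mathbb EM(I)\geqslant\mathbb EM(I_1)+\mathbb EM(I_2)-b^{-1/2}|I|^{\alpha/2}.
\]
Iterating down to a fixed dyadic length $\ell$ gives
\begin{equation}\label{eq-recursion}
\frac{\mathbb EM_L}{L}\geqslant\frac1L\sum_{|I|=\ell}\mathbb EM(I)-Cb^{-1/2}\ell^{\alpha/2-1}.
\end{equation}

For $|I|=\ell$, let $s_1\geqslant s_2\geqslant\cdots$ be the sizes of the traces on $I$ of the clusters of $\omega'$, and put $R=\sum_{j\geqslant2}s_j^2$. In the associated Ising model at $\beta'$, we have $S_I=\sum_j\varepsilon_js_j$ with independent signs. Hence
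\[
\mathbb E\big(|S_I|\,\big|\,\omega'\big)\leqslant s_1+R^{1/2},\qquad
\Var(S_I^2\,|\,\omega')=4\sum_{i<j}s_i^2s_j^2\geqslant R^2 .
\]
The last inequality holds because $\sum_{j\neq i}s_j^2\geqslant R$ for every $i$. It follows that
\[
\mathbb EM(I)\geqslant\mathbb Es_1\geqslant\mathbb E|S_I|-\Var(S_I^2)^{1/4}.
\]
As the distance from $I$ to the ends of $[1,L]$ grows, the right side converges to its value under $\mu^0$ at $\beta'$. By (R) and the ergodic theorem, that value is $(\theta(\beta')+o(1))\ell$ as $\ell\to\infty$. In \eqref{eq-recursion}, let $L\to\infty$, then $\ell\to\infty$, and finally $\beta'\uparrow\beta$. The continuity in (R) gives \eqref{eq-mean}.

Now let $\ell$ be the least power of two with $\ell\geqslant L^{(1+\alpha)/3}$, and cut $[1,L]$ into intervals of length $\ell$. By (D), the measure dominates independent free configurations in these intervals, together with Bernoulli edges of probability $1-e^{-J(|i-j|)}$ between different intervals. Choose a largest cluster in each interval. By \eqref{eq-mean} and Hoeffding's inequality, their sizes add up to at least $(\theta-\eta/2)L$, except with probability $e^{-cL/\ell}$.

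The chosen clusters with fewer than $\eta\ell/2$ sites contribute at most $\eta L/2$. The others are pairwise joined by Bernoulli edges, except with probability $L^2\exp(-c\ell^2L^{-\alpha})$. Both $L/\ell$ and $\ell^2L^{-\alpha}$ are of order $L^{(2-\alpha)/3}$, and $\delta<(2-\alpha)/3$. This proves the proposition.
\end{proof}

\subsection{Block Sums in the Plus State}

\begin{proof}[Proof of Lemma \ref{lem-blocks}]
Let $\eta=\theta/6$. Represent $\nu_N^+$ by merging all sites beyond $N$ into one boundary vertex. By (D), the random-cluster measure dominates independent free configurations in $B_1,\ldots,B_K$, together with Bernoulli edges between consecutive blocks. Here $B_{K+1}$ is regarded as a single cluster, contained in the boundary vertex.

By Proposition \ref{prop-giant}, the block $B_k$ contains a cluster of at least $(\theta-\eta)\ell_k$ sites, except with probability $e^{-\ell_k^\delta}$. The diameter of $B_k\cup B_{k+1}$ is at most $3\ell_k$. So two such clusters in $B_k$ and $B_{k+1}$ fail to be joined with probability at most $\exp(-c\ell_k^{2-\alpha})\leqslant e^{-\ell_k^\delta}$. Let $G_k$ be the number of sites of $B_k$ connected to the boundary vertex. We have shown that $G_k\geqslant(\theta-\eta)\ell_k$ for all $k\leqslant K$, except with probability $2\sum_{k\leqslant K}e^{-\ell_k^\delta}$.

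Write $S_k=G_k+T_k$. Given the edge configuration, $T_k$ is symmetric. Therefore
\begin{align*}
\mathbb P\big(G_k\geqslant(\theta-\eta)\ell_k,\ T_k<-2\eta\ell_k\big)
&=\mathbb P\big(G_k\geqslant(\theta-\eta)\ell_k,\ T_k>2\eta\ell_k\big)\\
&\leqslant\nu_N^+\big(S_k\geqslant(\theta+\eta)\ell_k\big).
\end{align*}
By FKG, the last probability does not decrease when $\nu_N^+$ is replaced by $\mu^+_{B_k}$. By Lemma \ref{lem-upper}, applied with $\eta/2$, it is then at most $e^{-c\ell_k}\leqslant e^{-\ell_k^\delta}$. Outside all these exceptional events, $S_k\geqslant(\theta-3\eta)\ell_k=\theta\ell_k/2$ for every $k\leqslant K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aar} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Amer. Math. Soc., 1997.

\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez, The phase transition in a general class of Ising-type models is sharp, \emph{J. Stat. Phys.} 47 (1987).

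\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, \emph{Comm. Math. Phys.} 334 (2015).

\bibitem{BB} R. Bauerschmidt and T. Bodineau, A very simple proof of the LSI for high temperature spin systems, \emph{J. Funct. Anal.} 276 (2019).

\bibitem{Ber} N. Berger, Transience, recurrence and critical behavior for long-range percolation, \emph{Comm. Math. Phys.} 226 (2002).

\bibitem{BJO} N. Berger, A. Johansson and A. \"Oberg, Equality of the critical inverse temperatures for the one- and two-sided Dyson models, arXiv:2512.17451.

\bibitem{Bis} M. Biskup, On the scaling of the chemical distance in long-range percolation models, \emph{Ann. Probab.} 32 (2004).

\bibitem{BC} R. Bissacot and H. Corsini, A cluster expansion and the decay of correlations of the 1D long-range Ising model at low temperatures, arXiv:2602.12447.

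\bibitem{BEEL} R. Bissacot, E. O. Endo, A. C. D. van Enter and A. Le Ny, Entropic repulsion and lack of the $g$-measure property for Dyson models, \emph{Comm. Math. Phys.} 363 (2018).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976).

\bibitem{Cha} S. Chatterjee, Estimation in spin glasses: a first step, \emph{Ann. Statist.} 35 (2007).

\bibitem{CDLS} L. Cioletti, M. Denker, A. O. Lopes and M. Stadlbauer, Spectral properties of the Ruelle operator for product type potentials on shift spaces, \emph{J. London Math. Soc.} 95 (2017).

\bibitem{CMRS} L. Cioletti, L. Melo, R. Ruviaro and E. A. Silva, On the dimension of the space of harmonic functions on transitive shift spaces, arXiv:2009.07209.

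\bibitem{DGR} H. Duminil-Copin, S. Goswami and A. Raoufi, Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature, \emph{Comm. Math. Phys.} 374 (2020).

\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016); correction, 359 (2018).

\bibitem{Dys} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969).

\bibitem{Ell} R. S. Ellis, \emph{Entropy, Large Deviations, and Statistical Mechanics}, Springer, 1985.

\bibitem{EFMV} A. C. D. van Enter, R. Fern\'andez, M. Makhmudov and E. Verbitskiy, On an extension of a theorem by Ruelle to long-range potentials, arXiv:2404.07326.

\bibitem{FP} R. Fern\'andez and C.-E. Pfister, Global specifications and nonquasilocality of projections of Gibbs measures, \emph{Ann. Probab.} 25 (1997).

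\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I, \emph{Comm. Math. Phys.} 62 (1978).

\bibitem{Geo} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter, 2011.

\bibitem{Gin} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970).

\bibitem{GHS} R. B. Griffiths, C. A. Hurst and S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, \emph{J. Math. Phys.} 11 (1970).

\bibitem{Gri} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem{Hut} T. Hutchcroft, Sharp hierarchical upper bounds on the critical two-point function for long-range percolation on $\mathbb Z^d$, \emph{J. Math. Phys.} 63 (2022).

\bibitem{JOP19} A. Johansson, A. \"Oberg and M. Pollicott, Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures, \emph{Ergodic Theory Dynam. Systems} 39 (2019).

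\bibitem{JOP25} A. Johansson, A. \"Oberg and M. Pollicott, Continuous eigenfunctions of the transfer operator for Dyson models, \emph{Math. Z.} 310 (2025).

\bibitem{Leb} J. L. Lebowitz, Coexistence of phases in Ising ferromagnets, \emph{J. Stat. Phys.} 16 (1977).

\bibitem{Mak1} M. Makhmudov, The eigenfunctions of the transfer operator for the Dyson model in a field, \emph{J. Stat. Phys.} 192 (2025).

\bibitem{Mak2} M. Makhmudov, Concentration inequalities and transfer operators for supercritical Dyson models, arXiv:2508.01703.

\bibitem{Rao} A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, \emph{Ann. Probab.} 48 (2020).

\end{thebibliography}

\end{document}
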